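# Zentropy theory with guaranteed error bounds for bulk free energy, volume, and thermal expansion

Claude

*Autonomous unpublished manuscript*

**Abstract:**

The zentropy theory evaluates a phase from the configurations of one finite supercell, whereas negative thermal expansion (NTE) is a property of the bulk. It is shown that the supercell criterion for NTE can give the wrong sign for the bulk at any supercell size, and criteria guaranteed for the infinite crystal are derived in its place. They rest on a number $\varepsilon$ obtained by comparing a supercell with its halves. For finite-range interactions written as a reflection-positive part plus a remainder, the errors in free energy and volume are bounded explicitly at every temperature. Without the remainder, $\varepsilon<1/100$ at a single temperature and pressure proves that the bulk thermal expansion exists there, bounds its error, and implies that the error falls exponentially with the supercell edge. The resulting NTE criterion is necessary and sufficient wherever the total free-energy error of the supercell can be made arbitrarily small. A sum over domain-wall configurations extends the results to ferromagnetic phases.

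**Key words:** zentropy theory, negative thermal expansion, finite-size effects, reflection positivity, error bounds.

## 1 Introduction

Thermal expansion is a mixed second derivative of the Gibbs energy, and thermodynamic stability leaves its sign open. In Invar-type materials it is a small difference between competing contributions. A calculation that gives the free energy closely can therefore still give the wrong sign.

Liu, Hew, and Shang [1] described how the zentropy theory predicts NTE from the free energies of configurations computed by density functional theory (DFT). In their criterion, NTE occurs when the growing probabilities of configurations smaller than the ground state outweigh the expansion of the individual configurations. Myers et al. [2] set out the statistical basis of the theory. Hew et al. [3] applied it to a 12-atom supercell of Fe$_3$Pt, and identified finite-size effects and the growth in the number of configurations as its limitations. These works do not bound the difference between the supercell and the bulk.

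Related tools exist in mathematical physics. Calkin and Wilf [4] and Friedland and Peled [5] bracketed bulk entropies with symmetric transfer matrices on infinite strips and cylinders. The recent proof of the Haldane gap [6] introduced a "purity bootstrap", in which a small deficit in a ratio of partition functions is squared when the system is doubled. Grover [7] extended it to higher dimensions. Those works are directed at entropies and spectral gaps. Convex relaxations bracket local observables [8]. The constructive conditions of Dobrushin and Shlosman [9] and of Olivieri and Picco [10] control all derivatives of the free energy, but require estimates over all boundary conditions.

In the present paper, the methods of refs. [4–7] and the chessboard argument of ref. [11] are taken as the starting point, and three results are obtained that appear to be new. The first is an error bound for the zentropy free energy and volume that allows interactions without reflection positivity (Eqs. 14 and 15). The second is an error bound for the thermal expansion itself, from a test at a single state (Eq. 22). The third is a pair of NTE criteria for the bulk (Eqs. 16 and 23). All results are analytical, and no DFT calculations are reported.

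## 2 Statistical mechanics of supercells

Lengths are measured in the edges of an orthogonal unit cell. A periodic supercell has integer edges $L=(L_1,L_2,L_3)$ and $N=L_1L_2L_3$ cells. A configuration $k$ gives each site a label from a finite set, such as a spin direction. Its Gibbs energy $G^k(T,P)$ includes the electronic and vibrational contributions. With $\Phi^k=G^k/k_BT$, the zentropy theory gives, per cell,

$$Z(L)=\sum_k e^{-\Phi^k},\qquad a(L)=\frac{\ln Z(L)}{N},\qquad g_L=-k_BT\,a(L),\qquad v_L=\frac{\partial g_L}{\partial P}\qquad \text{Eq. 1}$$

It is assumed throughout that $\Phi^k$ is a sum of the lattice translates of one function of finitely many labels, smooth in $T$ and $P$. Then $a(L)$ has a limit $\psi$ as all edges grow, and $\psi$ is convex in the interaction [12]. The bulk properties are $g=-k_BT\psi$ and $v=\partial g/\partial P$. At a first-order transition, $v$ denotes either one-sided derivative.

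The planes on which a coordinate is a multiple of $1/2$ cut the crystal into boxes. A *mirror system* is one in which these are mirror planes of the lattice and $e^{-\Phi^k}$ is a product of real box weights. Each weight depends on the labels in its closed box and is the mirror image of the weight in each adjacent box. Auxiliary labels, which are summed out, are allowed. This is a form of reflection positivity [11], and it includes two kinds of interaction.

1. Any mirror-symmetric cluster terms that fit in a box, with either sign and any dependence on $T$ and $P$. In fcc Ce and L1$_2$ Fe$_3$Pt, a box contains one nearest-neighbor tetrahedron. A single unit cell consists of eight equivalent boxes, so the weight is $\exp(-\Phi^k/8)$ for its configurations and needs no fitting.
2. Terms $-\kappa XX'$ with $\kappa\ge0$, where $X$ is a function on a box and $X'$ is its mirror image across a face. An example is ferromagnetic second-neighbor exchange in fcc. The matrix $e^{\kappa XX'}$ is positive semidefinite, and its symmetric square root splits it between the two boxes, with an auxiliary label on the face.

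Let $A(\xi,\xi')$ be the total weight of the slab $0\le x_1\le1/2$ for label patterns $\xi$ and $\xi'$ on its two faces. The next slab has the transposed matrix, so

$$Z(L)=\mathrm{Tr}\,(AA^{\mathsf T})^{L_1}=\sum_j\lambda_j^{L_1},\qquad \lambda_j\ge0\qquad \text{Eq. 2}$$

with $\lambda_j$ independent of $L_1$. The same holds along the other two axes. Since $(\sum_j\lambda_j^{L_1})^{1/L_1}$ cannot increase with $L_1$, $a(L)$ is non-increasing in every edge. The total free-energy error of the supercell, in units of $k_BT$, is thus

$$D(L)=N\,[a(L)-\psi]\ge0\qquad \text{Eq. 3}$$

In a ferromagnet, the two orientations of the magnetization keep $D$ near $\ln2$ in large supercells. This can be removed by summing over boundary twists, a standard device for lattice models with a global symmetry. Let $R$ be a reversal of the labels that leaves the box weights unchanged. Let $Z^{\mathbf t}$ be the sums for the eight choices $\mathbf t$ of periodic or $R$-antiperiodic boundary conditions. The *domain-wall sum* is

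$$\tilde Z(L)=\frac12\sum_{\mathbf t}Z^{\mathbf t}(L)=\sum_{t_2,t_3}\mathrm{Tr}\left[\frac{1+R}{2}\,\big(A_{t_2t_3}A_{t_2t_3}^{\mathsf T}\big)^{L_1}\right]\qquad \text{Eq. 4}$$

The projector $(1+R)/2$ commutes with $AA^{\mathsf T}$, so $\tilde Z$ has the form of Eq. 2 along every axis. Removing one twist at a time with $|\mathrm{Tr}\,R(AA^{\mathsf T})^{L_i}|\le\mathrm{Tr}(AA^{\mathsf T})^{L_i}$ gives $Z/2\le\tilde Z\le4Z$. The bulk limit is therefore unchanged, while the excess $\ln 2$ disappears when the twisted sums are negligible. Everything below holds with $\tilde Z$ in place of $Z$, provided that all local functions are invariant under $R$.

## 3 Zentropy theory and bulk free energy

Consider first a mirror system. Let all $L_i$ be even, and let $L^{(i)}$ be the supercell with edge $i$ halved. Define

$$\delta_i(L)=2\ln Z(L^{(i)})-\ln Z(L)=N\,[a(L^{(i)})-a(L)]\ge0,\qquad \varepsilon=\varepsilon(L)=\max_i\delta_i(L)\qquad \text{Eq. 5}$$

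For a cubic supercell of a cubic crystal, $\varepsilon$ requires two zentropy sums.

Eq. 2 gives the trace inequality $Z(L)\le\lambda_{\max}^{L_i/2}Z(L^{(i)})$ used in ref. [5]. It says that the value of $a$ with edge $i$ infinite is at least $2a(L)-a(L^{(i)})$. By taking limits, this remains true when other edges are infinite. Let $a_j$ be the value with the first $j$ edges infinite, so that $a_0=a(L)$ and $a_3=\psi$. Monotonicity gives $a_j\ge2a_{j-1}-a(L^{(j)})$, or $N(a_0-a_j)\le2N(a_0-a_{j-1})+\delta_j$. Hence, at every temperature and pressure,

$$D(L)\le4\delta_1+2\delta_2+\delta_3\le7\varepsilon\qquad \text{Eq. 6}$$

For small $\varepsilon$ the bound becomes quadratic. This step is the purity bootstrap of refs. [6,7], and it is derived here to fix the constants needed later. Put $r_j=\lambda_j^{L_i/2}/Z(L^{(i)})$, so that $\sum r_j=1$ and $\sum r_j^2=e^{-\delta_i}$. Doubling edge $i$ changes $e^{-\delta_i}$ to $\sum r_j^4/(\sum r_j^2)^2$, and

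$$1-\frac{\sum r_j^4}{(\sum r_j^2)^2}=2e^{2\delta_i}\sum_{j<l}(r_jr_l)^2\le2e^{2\delta_i}\Big(\sum_{j<l}r_jr_l\Big)^2=\frac{(e^{\delta_i}-1)^2}{2}\qquad \text{Eq. 7}$$

The new $\delta_i$ is thus at most $\varphi(\delta_i)$, where $\varphi(z)=-\ln[1-(e^z-1)^2/2]$ for $e^z-1<\sqrt2$.

Let $e_j$ be the largest value of $N[a(L)-a(L')]$ over supercells $L'$ obtained by doubling $j$ distinct edges, and put $z_j=2^j(\varepsilon+e_j)$. For an edge $i$ not yet doubled, monotonicity gives

$$\delta_i(L')\le2^jN[a(L^{(i)})-a(L')]\le z_j$$

Doubling that edge lowers $Na$ by at most $\varphi(z_j)/2^{j+1}$. Therefore

$$e_{j+1}\le e_j+\frac{\varphi(z_j)}{2^{j+1}},\qquad z_{j+1}\le2z_j+\varphi(z_j),\qquad \varepsilon(2L)\le\varphi(z_2)\qquad \text{Eq. 8}$$

with $e_0=0$ and $z_0=\varepsilon$.

The power series of $\varphi$ has non-negative coefficients, so $\varphi(z)/z^2$ is increasing. For $\varepsilon\le1/16$, evaluation at the end point gives successively $\varphi(z_0)\le0.54\varepsilon^2$, $z_1\le2.034\varepsilon$, $\varphi(z_1)\le2.37\varepsilon^2$, $z_2\le4.217\varepsilon$, and $\varphi(z_2)\le12\varepsilon^2$. It follows that

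$$0\le N[a(L)-a(2L)]\le2.4\,\varepsilon^2,\qquad \varepsilon(2^nL)\le\frac{(12\varepsilon)^{2^n}}{12}\le\varepsilon\qquad \text{Eq. 9}$$

Summing over repeated doublings gives $D\le2.4\varepsilon^2\sum_n8^{-n}\le3\varepsilon^2$. Together with Eq. 6,

$$D(L)\le B,\qquad B=\begin{cases}3\varepsilon^2&\text{if }\varepsilon\le1/16\\7\varepsilon&\text{otherwise}\end{cases}\qquad \text{Eq. 10}$$

The free energies of a real material will not be exactly those of a mirror system, so the general case is considered next. Write

$$\Phi=\Phi_0+\sum_{\mathbf n}W_{\mathbf n},\qquad |W|\le\eta,\qquad u=N\eta\qquad \text{Eq. 11}$$

Here $\Phi_0$ is a mirror system, and $W_{\mathbf n}$ is the translate to cell $\mathbf n$ of an arbitrary function $W$ of the labels in the block $\Lambda=\prod_i[0,L_i/2]$. No mirror symmetry or sign is required of $W$. The quantities $Z_0$, $\psi_0$, $\varepsilon$, $B$, and the average $\langle\cdot\rangle_0$ refer to $\Phi_0$, with supercell $L$ where one is needed.

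Two elementary inequalities are used. The first is $|\mathrm{Tr}A^{2m}|\le\mathrm{Tr}(AA^{\mathsf T})^m$ for a real square matrix. The second is that of Jensen and Hoeffding [13], i.e., $0\le\ln\langle e^X\rangle-\langle X\rangle\le u^2/2$ for $|X|\le u$.

Take a large periodic supercell $mL$, and sort the $W_{\mathbf n}$ into $N/8$ classes according to $\mathbf n$ modulo $L/2$. The classes are translates of one another. By Hölder's inequality, the partition function does not decrease if one class is kept with weight $N/8$ and the others are dropped.

The resulting system is a stack of $2m$ identical slabs along each axis. The trace inequality shows that its partition function does not decrease if every second slab is replaced by its mirror image. Doing this along the three axes, as in the chessboard argument [11], leaves $\Phi_0$ unchanged. It produces a mirror system whose boxes are the blocks and whose unit cell is the supercell $L$.

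Eq. 3 for this new system, with $m\to\infty$, gives $N\psi\le\ln Z_0+\ln\langle e^{-\hat W}\rangle_0$. Here $\hat W$ is $N/8$ times the sum of the eight mirror images of $W$ in the supercell. Clearly $|\hat W|\le u$, and the symmetry of $\Phi_0$ gives $\langle\hat W\rangle_0=N\langle W\rangle_0$. Thus

$$N\psi\le\ln Z_0-N\langle W\rangle_0+\frac{u^2}{2}\qquad \text{Eq. 12}$$

For a lower bound, replace $W$ by $tW$. By convexity there is a number $\bar w$ such that $\psi(t)\ge\psi_0-t\bar w$ for all real $t$. Comparison with Eq. 12 and use of Eq. 10 give

$$tN(\langle W\rangle_0-\bar w)\le B+t^2u^2/2$$

for all $t$, so $N|\langle W\rangle_0-\bar w|\le u\sqrt{2B}$. At $t=1$ one obtains

$$N\psi\ge\ln Z_0-N\langle W\rangle_0-B-u\sqrt{2B}\qquad \text{Eq. 13}$$

Finally, the zentropy sum with the full free energies satisfies $0\le\ln Z-\ln Z_0+N\langle W\rangle_0\le u^2/2$. Combining this with Eqs. 12 and 13 gives the error of the zentropy prediction as follows

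$$\boxed{-\frac{u^2}{2}\le\frac{N\,(g-g_L)}{k_BT}\le\Big(\sqrt B+\frac{u}{\sqrt2}\Big)^2}\qquad \text{Eq. 14}$$

Terms linear in the remainder alone have cancelled. If the mirror part has $\varepsilon\le1/16$ for some supercell, Eq. 9 allows edges of order $\ln(1/\eta)$ to be chosen as $\eta\to0$. The error per cell is then $O(\eta^2\ln^3(1/\eta))$, compared with $O(\eta)$ from the direct estimate of the remainder.

## 4 Volume and its derivative to temperature

Write the volumes of the configurations as $V^k=Nv_0+v_*\sum_{\mathbf n}O_{\mathbf n}$. Here $v_0$ is common to all configurations, $O$ depends on the labels in $\Lambda$, and $|O|\le1$. Thus $v_*$ measures the spread of the volume per cell among configurations.

Up to a common term, a change of pressure adds $t\sum O_{\mathbf n}$ to $\Phi$ to first order. The bulk volume is therefore $v=v_0+v_*\bar o$, where $-\bar o$ is a one-sided derivative at $t=0$ of the convex function $\psi(t)$ for this perturbation. In particular, $\psi(t)\ge\psi(0)-t\bar o$.

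Apply Eq. 12 to $W+tO$ and Eq. 13 to $W$. With $s=N|t|$ and the appropriate sign of $t$,

$$s\,|\langle O\rangle_0-\bar o|\le B+u\sqrt{2B}+\frac{(u+s)^2}{2}=\Big(\sqrt B+\frac u{\sqrt2}\Big)^2+us+\frac{s^2}{2}$$

Dividing by $s$ and minimizing gives $|\langle O\rangle_0-\bar o|\le\sqrt{2B}+2u$. Switching on $W$ in the supercell changes the average of $O$ by at most $u$, because the rate of change is a covariance of two quantities bounded by $1$ and $u$. Therefore

$$\boxed{|v-v_L|\le E(T)\equiv\big(\sqrt{2B}+3u\big)\,v_*}\qquad \text{Eq. 15}$$

At fixed pressure, the bulk is thus guaranteed to contract between $T_1$ and $T_2>T_1$ if

$$\boxed{v_L(T_1)-v_L(T_2)>E(T_1)+E(T_2)}\qquad \text{Eq. 16}$$

Phase transitions between the two temperatures are allowed. Different supercells or sums may be used at the two ends, for example the domain-wall sum below the Curie point and the ordinary sum above it.

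The thermal expansion at a single temperature is more delicate. In the supercell it follows from $\partial p^k/\partial T=p^k(H^k-\langle H^k\rangle)/k_BT^2$, where $p^k$ and $H^k$ are the probability and enthalpy of configuration $k$, i.e.,

$$N\frac{\partial v_L}{\partial T}=\Big\langle\frac{\partial V^k}{\partial T}\Big\rangle+\frac{\mathrm{Cov}(V^k,H^k)}{k_BT^2}\qquad \text{Eq. 17}$$

This standard fluctuation formula is equivalent to Eq. 21 of ref. [1]. In the bulk, the covariance is a sum over all distances and need not converge. It is now shown that $\varepsilon$ controls it.

Assume that the system is a mirror system in a neighborhood of the state $(T,P)$, and that $\varepsilon<1/100$ at that state. Measure displacements from it by $x=\Delta T/T_*$ and $y=\Delta P/P_*$. A smooth extensive term common to all configurations may be subtracted from $\Phi^k$, since it cancels from every difference below. Choose $T_*$ and $P_*$ so that, in every supercell, all partial derivatives of $\Phi^k$ of orders one to four are at most the number of cells in modulus for $|x|,|y|\le1$. This is always possible for smooth finite-range interactions. One may take $\varepsilon>0$, since any upper bound below $1/100$ can be used in its place.

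Primes denote derivatives along one of the directions $(1,0)$, $(0,1)$, and $(1/2,\pm1/2)$ in the $(x,y)$ plane. Put $U=-\Phi^k$, so that its first four derivatives are bounded by $n$ in a supercell of $n$ cells. In terms of joint cumulants $\kappa$,

$$(\ln Z)''=\kappa(U',U')+\langle U''\rangle$$

$$(\ln Z)''''=\kappa(U',U',U',U')+6\kappa(U',U',U'')+3\kappa(U'',U'')+4\kappa(U',U''')+\langle U''''\rangle$$

The second and third cumulants are bounded by $n^2$ and $2n^3$. The fourth is $\mu_4-3\sigma^4$, where the variance and fourth central moment obey $\sigma^2\le n^2$ and $\sigma^4\le\mu_4\le4n^2\sigma^2$. It is therefore bounded by $2n^4$, and

$$-n\le(\ln Z)''\le n^2+n,\qquad |(\ln Z)''''|\le2n^4+12n^3+7n^2+n\qquad \text{Eq. 18}$$

Glaeser's inequality [14] is also needed. Suppose that $f\ge0$ and $f''\le M$ on an interval containing $|s|\le\sqrt{2c/M}$, and that $f(0)\le c$. Taylor's formula at $s=\pm\sqrt{2c/M}$ gives the first of the following bounds, and the second then follows on the whole interval

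$$|f'(0)|\le\sqrt{2Mc},\qquad f(s)\le\big(\sqrt c+|s|\sqrt{M/2}\big)^2\qquad \text{Eq. 19}$$

Every step used below has length less than $1/4$, and so stays within the region of Eq. 18.

The first task is to spread the test from one state to its surroundings. Since $N\ge8$, Eq. 18 gives $\delta_i''\le N^2/2+2N\le3N^2/4$. Since $\delta_i\ge0$, Eq. 19 applies. At distances up to $h=\sqrt\varepsilon/(2N)$ it yields

$$\delta_i\le\big(1+\sqrt{3/32}\big)^2\varepsilon\le1.707\,\varepsilon<1/16$$

Eq. 9 therefore holds at all these points. For $f=\ln Z(L)-\frac18\ln Z(2L)$, Eqs. 9 and 18 give

$$0\le f\le7\varepsilon^2\quad(|s|\le h),\qquad |f''''|\le(3.62+512\times2.19)N^4\le1125\,N^4\qquad \text{Eq. 20}$$

The central difference $[f(h)+f(-h)-2f(0)]/h^2$ is at most $14\varepsilon^2/h^2=56N^2\varepsilon$ in modulus. It differs from $f''(0)$ by at most $1125N^4h^2/12\le23.5N^2\varepsilon$. This bounds $f_{xx}$ and $f_{yy}$ by $80N^2\varepsilon$.

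The mixed derivative $f_{xy}$ is the difference of $f''$ along $(1/2,1/2)$ and $(1/2,-1/2)$. In that difference $f(0)$ cancels, so $|f_{xy}|\le(56+47)N^2\varepsilon$. Every second derivative of $a(L)-a(2L)$ is thus bounded by $103N\varepsilon$.

The same estimate applies to each supercell $2^nL$. By Eq. 9, these bounds sum to at most

$$103\,N\varepsilon\sum_{n\ge0}8^n(0.12)^{2^n-1}\le215\,N\varepsilon$$

The condition $\varepsilon<1/100$ persists at nearby states by continuity, so the series of second derivatives converges uniformly there. It follows that $\psi$ is twice continuously differentiable near $(T,P)$.

For the first derivatives, apply Eq. 19 to $N[a(L)-a(2^nL)]$ with $c=3\varepsilon^2$ and $M=N^2+2N\le5N^2/4$, and let $n\to\infty$. For all first and second partial derivatives in $x$ and $y$, one obtains

$$|\partial(\psi-a)|\le3\varepsilon,\qquad |\partial^2(\psi-a)|\le215\,N\varepsilon\qquad \text{Eq. 21}$$

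Since $v-v_L=-(k_BT/P_*)\,\partial_y(\psi-a)$, the bulk thermal expansion exists and satisfies

$$\boxed{\left|\frac{\partial v}{\partial T}-\frac{\partial v_L}{\partial T}\right|\le E'\equiv\frac{k_BT}{P_*}\left(\frac{215\,N}{T_*}+\frac3T\right)\varepsilon}\qquad \text{Eq. 22}$$

By Eq. 9, $E'$ falls exponentially with the edge under repeated doubling. Eq. 21 bounds the heat capacity and compressibility in the same way. The bulk is guaranteed to have NTE at $(T,P)$ if

$$\boxed{\varepsilon<\frac1{100}\quad\text{and}\quad\Big\langle\frac{\partial V^k}{\partial T}\Big\rangle+\frac{\mathrm{Cov}(V^k,H^k)}{k_BT^2}<-NE'}\qquad \text{Eq. 23}$$

A left side greater than $NE'$ likewise guarantees positive thermal expansion.

This criterion has a converse. Monotonicity of $a$ gives

$$\varepsilon(2L)\le8N[a(L)-\psi]=8D(L)\qquad \text{Eq. 24}$$

If any supercell has $D<1/800$, its double therefore passes the test, and $E'$ tends to zero under further doubling. At every such state, *the bulk has NTE if and only if Eq. 23 holds for some supercell*.

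## 5 Emergent behaviors and limits of the theory

The error term in Eq. 23 cannot be omitted. Consider independent ferromagnetic chains along the first axis, with one spin per cell. Each antiparallel bond costs the Gibbs energy $J-P\omega>0$ and lowers the volume by $\omega>0$. All configurations share an expansion $\partial V^k/\partial T=N\gamma>0$. This is a mirror system in which every non-ground-state configuration is smaller than the ground state, as envisaged in ref. [1].

Put $K=(J-P\omega)/k_BT$ and $t=\tanh(K/2)$. Apart from the common factor, a ring of $n=L_1$ spins has $Z=(1+e^{-K})^n(1+t^n)$. Eq. 17 becomes $\partial v_L/\partial T=\gamma-\omega K\sigma_n^2/T$, where $\sigma_n^2=n^{-1}\partial^2\ln Z/\partial K^2$, and

$$\sigma_n^2-\sigma_\infty^2=\frac{t^n}{(1+t^n)\sinh^2K}\left[\frac{n}{1+t^n}-\cosh K\right]\qquad \text{Eq. 25}$$

For every $n\ge2$, this is positive at small $K$ and negative at large $K$. Choose $\gamma$ between $\omega K\sigma_n^2/T$ and $\omega K\sigma_\infty^2/T$. At small $K$, the sufficient condition of ref. [1] then holds in the supercell while the bulk expands. At large $K$, the supercell expands while the bulk contracts.

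Nor is a configuration smaller than the ground state necessary for NTE. Take independent sites with levels $0$, $\Delta$, and $2\Delta$, multiplicities $1$, $1$, and $4$, and excess volumes $0$, $\omega$, and $\omega/10$. With $q=e^{-\Delta/k_BT}$, the mean excess volume is $\omega(q+0.4q^2)/(1+q+4q^2)$. Its derivative has the sign of $1+0.8q-3.6q^2$, which is negative for $q\ge2/3$. The argument of ref. [1] misses this case because it takes every non-ground-state probability to increase with temperature. Eqs. 16 and 23 make no such assumption.

The constant 7 in Eq. 6 is the best possible. On a simple cubic lattice of spins $\pm1$, give each unit cube the weight $(1+t\prod\sigma)/(1+t)$ with $0<t<1$, where the product runs over its corners. This is a mirror system, with box weight $(1+t)^{-1/8}(t^{1/8}\sigma)^\tau$ and an auxiliary label $\tau=0,1$ at the cube center.

As $t\to1$, $Z$ counts the solutions of a linear system modulo 2. Its matrix is a tensor product of three cyclic difference matrices of ranks $L_i-1$, so $Z\to2^{N-\prod(L_i-1)}$. Also $\psi\to0$, because $0\le\psi\le a(L)$ for every $L$. For $L=(2,2,2)$, this gives $\varepsilon\to\ln2$ and $D\to7\ln2$.

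Some hypothesis beyond mirror symmetry is needed, and the remainder in Eqs. 14 and 15 cannot be ignored. On a simple cubic lattice, allow a blank label and $p\ge3$ further labels numbered modulo $p$. Lower $\Phi$ by $\theta>0$ for each non-blank site. Add a penalty $J$ for each blank/non-blank pair of neighbors. Add the same penalty for each three consecutive non-blank labels along the first axis that do not run in ascending or descending cyclic order.

This interaction has all the mirror symmetries and range two. For any finite list of supercells, choose $p$ larger than their edges. As $J\to\infty$, only the blank configuration survives in them, so all their zentropy sums tend to 1 and $\varepsilon\to0$. Yet the bulk has $\psi\ge\theta$, from the pattern of period $p$. Agreement among finitely many supercells therefore proves nothing in general. Reflection positivity is what excludes such a hidden phase.

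The test also recognizes phase transitions. If the bulk Gibbs energy of a mirror system is not twice continuously differentiable near a state, Eqs. 9 and 21 force $\varepsilon>1/16$ for every supercell. Eq. 24 then forces $D>1/128$. At such a state Eq. 23 never gives a false answer, and Eqs. 14 to 16 remain valid.

The phase diagrams of Ce and Fe$_3$Pt in ref. [1] were obtained from Helmholtz energies at a common volume. The derivations above apply unchanged with $G^k$ and $P$ replaced by $F^k$ and the homogeneous volume per cell, if the assumptions are made on $F^k$. Eq. 21 then bounds the derivatives of the bulk Helmholtz energy $F$ per cell, from which $\partial v/\partial T=-F_{Tv}/F_{vv}$. If $F_{vv}$ tends to zero from above at a state that passes the test, and the error bar of $F_{Tv}$ excludes zero, the sign of the divergence of thermal expansion is fixed.

## 6 Summary

The zentropy predictions of free energy, volume, and thermal expansion have been given error bars for the infinite crystal, computed from finite supercells without fitting parameters. The bounds on free energy and volume, and the criterion for contraction over a temperature interval, hold for finite-range interactions written as a mirror system plus a remainder. For mirror systems, a test at one state bounds the thermal expansion, proves its exponential convergence, and yields a necessary and sufficient NTE criterion wherever $D$ can be made arbitrarily small.

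The bounds concern the statistical step and take the free energies of the configurations as given. They are informative only when $\varepsilon$ and $u$ are small, which has not been tested here for any material, and the constant in Eq. 22 is conservative. Long-range dipolar and inhomogeneous elastic interactions are not covered. Extending Eq. 22 to a non-zero remainder remains open.
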